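\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{sp}

\begin{document}

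\title{The ball-covering property of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $C^*$-algebras with the uniform ball-covering property and those with the ball-covering property, answering a question of Huang, Kudaybergenov and Liu. The uniform property is equivalent to the existence of a countable noncommutative $\pi$-basis, and it always holds with optimal constants. In contrast with commutative algebras and von Neumann algebras, the ordinary, strong and uniform ball-covering properties are pairwise distinct for $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

Following Cheng \cite{Cheng}, we say that a Banach space has the {\it ball-covering property} (BCP) if its unit sphere lies in a union of open balls $B(y_n,r_n)$, $n\ge1$, with $r_n\le\norm{y_n}$. It has the {\it strong ball-covering property} (SBCP) if one can arrange that $\sup_n r_n<\infty$, and the {\it uniform ball-covering property} (UBCP) if, in addition, $\inf_n(\norm{y_n}-r_n)>0$ \cite{LZ2021}. Separable spaces and $\ell_\infty$ have all three properties, while $L_\infty(0,1)$ has none of them \cite{Cheng,LZ2020}. For general Banach spaces the three properties differ \cite{LZ2021,LMS}.

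Two classes of $C^*$-algebras are completely understood. Liu, Liu, Lu and Zheng \cite{LLLZ} proved that the BCP and the UBCP of $C_0(X)$ are both equivalent to the existence of a countable $\pi$-basis of $X$, that is, a sequence of nonempty open sets such that each nonempty open set contains one of them. Huang, Kudaybergenov and Liu \cite[Theorem 3.8]{HKL} proved that, for a von Neumann algebra, both properties are equivalent to being atomic with separable predual. Later work shows that Calkin algebras fail the BCP \cite{BLS,SZ}, and gives sufficient conditions for the UBCP of dual spaces and spaces of operators \cite{LMS,LS}. To our knowledge, the following problem \cite[Question 3]{HKL} has remained open.

\begin{question}\label{q1}
Which $C^*$-algebras have the UBCP, and which have the BCP?
\end{question}

Call a family of nonzero open projections a $\pi$-basis if, for every nonzero open projection $q$, it has members $p$ with $\norm{p-qp}$ arbitrarily small. In Theorem \ref{main}, we prove that an arbitrary $C^*$-algebra has the UBCP if and only if it has a countable $\pi$-basis, if and only if its unitization has a separable regular (order dense) subalgebra. In this case the balls can be taken with centers of norm $2$ and radius $1+\eps$, which is optimal. The main difficulty is that a $\pi$-basis only locates where $|x|$ is large, whereas the center of a ball must also approximate the polar part of $x$. Lemma \ref{key} overcomes this.

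The BCP of an arbitrary $C^*$-algebra is characterized in Theorem \ref{bcp} by countably many open projections together with countably many multiplying elements. For type I algebras this becomes a structural description (Theorem \ref{typeI}). The theorem of \cite{HKL} is recovered in Remark \ref{vN}. In view of the two known cases, one would expect a single condition to answer both halves of Question \ref{q1}.

\begin{question}\label{q2}
Does every $C^*$-algebra with the BCP have the UBCP?
\end{question}

The answer is negative. Theorem \ref{examples} provides a continuous-trace algebra with the SBCP but without the UBCP, and a unital simple nuclear algebra with the BCP but without the SBCP. It also shows that the multiplying elements in Theorem \ref{bcp} cannot be replaced by scalars.

\section{Preliminaries}

We refer to \cite{Ped} for the facts recalled here. Throughout, $\cA$ is a nonzero $C^*$-algebra, and $\cA\subset\cA^{**}$ acts on the Hilbert space of its universal representation. We denote the unit of $\cA^{**}$ by $\one$ and put $\widetilde\cA=\cA+\mathbb C\one$. We write $|x|^2=x^*x$ and $\re x=(x+x^*)/2$. Inner products are linear in the first variable.

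A projection $p\in\cA^{**}$ is {\it open} \cite{Ak} if it is the supremum of an increasing net in $\cA_+$. The map $p\mapsto\cA_p:=p\cA^{**}p\cap\cA$ is a bijection from the open projections onto the hereditary $C^*$-subalgebras, and every approximate unit of $\cA_p$ converges strongly to $p$. The range projection of an element of $\cA$ is open. So is $\chi_{(s,\infty)}(h)$ for $h\in\cA_{sa}$ and $s\ge0$. For self-adjoint $w\in\cA^{**}$, the inequality $a^*wa\ge s|a|^2$ says that $pwp\ge sp$, where $p$ is the range projection of $a$. It remains true when $a$ is replaced by $ad$.

\begin{definition}
A family $\cU$ of nonzero open projections is a $\pi$-basis of $\cA$ if, for every open projection $q\ne0$ and every $\eps>0$, there is $p\in\cU$ with $\norm{(\one-q)p}<\eps$.
\end{definition}

For $\cA=C_0(X)$ this is the usual notion, since $\norm{(\one-q)p}<1$ forces $p\le q$ for commuting projections. The rank-one projections of $B(\ell_2)$ show that exact containment would be too much to ask in general.

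A $C^*$-subalgebra $\cC\subset\widetilde\cA$ containing $\one$ is {\it regular} \cite{Wr1,Ham} if each $x\in\widetilde\cA_{sa}$ is the least upper bound in $\widetilde\cA_{sa}$ of $\{c\in\cC_{sa}:c\le x\}$.

Suppose that $\cD=C_0(X)$ is a commutative hereditary subalgebra of $\cA$. In every irreducible representation of $\cA$, the elements of $\cD$ have rank at most one. For $t\in X$, evaluation at $t$ extends to a pure state of $\cA$, whose GNS representation $(\pi_t,\xi_t)$ satisfies $\pi_t(f)=f(t)\ip{\cdot}{\xi_t}\xi_t$ for $f\in\cD$. If $\cA$ is of type I, then each nonzero hereditary subalgebra contains an element $a\ge0$, $a\neq0$, such that $\overline{a\cA a}$ is commutative.

\section{The UBCP of $C^*$-algebras}

We first convert membership of a ball into an operator inequality.

\begin{lemma}\label{ball}
Let $x,y\in\cA$ and $\gamma>0$ satisfy $\norm{y-x}\le\norm y-\gamma$. Put $v=y/\norm y$, $\eta=\gamma/(2\norm y)$ and $d=(|v|^2-1+\eta)_+$. Then $0\ne d\in C^*(y)$ and
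$$\re(dv^*xd)\ge\frac\gamma2\,d^2.$$
\end{lemma}

\begin{proof}
The first assertion holds because $0<\eta\le1/2$. From $\re(v^*(y-x))\le\norm y-\gamma$ we get $\re(v^*x)\ge\gamma-\norm y(\one-|v|^2)$. Now use $d(\one-|v|^2)d\le\eta d^2$.
\end{proof}

We say that a $C^*$-subalgebra $\cB\subset\cA$ {\it detects} $\cA$ if there is $\gamma>0$ such that, for each $z\in\cA$, some contraction $v\in\cB+\mathbb C\one$ and some nonzero $d\in\cB$ satisfy
\begin{equation}\label{detect}
\re(d^*v^*zd)\ge\gamma\norm z|d|^2 .
\end{equation}
The next lemma shows that every element of $\cA$ is then locally approximable by $\cB$, however small $\gamma$ may be. Its proof adapts the basic step of greedy approximation in Hilbert space (see \cite{Tem}).

\begin{lemma}\label{key}
Suppose that $\cB$ detects $\cA$. For all $x\in\cA$, $0\ne a_0\in\cB$ and $\eps>0$, there exist $a\in a_0\cB$ with $\norm a=1$ and $b\in\cB$ such that
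$$|xa-b|^2\le\eps^2|a|^2 .$$
\end{lemma}

\begin{proof}
Let $S$ be the set of all $M\ge0$ such that $|xa-b|^2\le M^2|a|^2$ for some nonzero $a\in a_0\cB$ and some $b\in\cB$. Then $\norm x\in S$. We must show that $m:=\inf S$ is zero.

Assume that $m>0$, and put $t=\gamma m$. Choose $M\in S$ with $M^2-t^2<m^2$, and a corresponding pair $(a,b)$, scaled so that $\norm a=1$. Let $z=xa-b$.

We claim that $\norm z\ge m$. For $0<\eta<1$, the nonzero element $e=(|a|^2-1+\eta)_+$ of $\cB$ satisfies $|ae|^2\ge(1-\eta)e^2$. Hence $ae\ne0$ and
$$|x(ae)-be|^2=|ze|^2\le(1-\eta)^{-1}\norm z^2|ae|^2 .$$
Thus $m^2\le(1-\eta)^{-1}\norm z^2$, and the claim follows as $\eta\to0$.

Take $v,d$ as in \eqref{detect}. By the claim, $\re(d^*v^*zd)\ge t|d|^2$. In particular $zd\ne0$, and so $ad\ne0$ because $|zd|^2\le M^2|ad|^2$. Since $|ad|^2\le|d|^2$,
\begin{align*}
|x(ad)-(bd+tvd)|^2&=|zd|^2-2t\re(d^*v^*zd)+t^2|vd|^2\\
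&\le M^2|ad|^2-t^2|d|^2\le(M^2-t^2)|ad|^2 .
\end{align*}
Therefore $M^2-t^2\ge0$ and $(M^2-t^2)^{1/2}\in S$, which contradicts the definition of $m$.
\end{proof}

\begin{lemma}\label{top}
Suppose that $\cB$ detects $\cA$. If $w\in\widetilde\cA_{sa}$ and $s<\max\spec(w)$, then $b^*wb\ge s|b|^2$ for some nonzero $b\in\cB$.
\end{lemma}

\begin{proof}
Fix $s<s'<\max\spec(w)$. Since $\cA$ is weak$^*$-dense in $\cA^{**}$, there is $z\in(w-s')_+\cA$ with $\norm z=1$. It satisfies $z^*wz\ge s'|z|^2$. By \eqref{detect} and the Cauchy--Schwarz inequality, there is a nonzero $a_0\in\cB$ with $\norm{za_0\xi}\ge\gamma\norm{a_0\xi}$ for all vectors $\xi$. For $0<\eps<1$, Lemma \ref{key} gives a nonzero $a\in a_0\cB$ and $b\in\cB$ such that
$$\norm{za\xi-b\xi}\le\eps\gamma\norm{a\xi}\le\eps\norm{za\xi}\qquad\text{for all }\xi .$$
Since $za\ne0$, we have $b\ne0$. Moreover,
$$\ip{(w-s)b\xi}{b\xi}\ge\big(s'-s-(2\eps+\eps^2)\norm{w-s}\big)\norm{za\xi}^2,$$
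and this is nonnegative when $\eps$ is small.
\end{proof}

We can now answer the first half of Question \ref{q1}.

\begin{theorem}\label{main}
For a $C^*$-algebra $\cA$, the following are equivalent:
\begin{enumerate}
\item $\cA$ has the UBCP;
\item there are $\gamma>0$ and a (possibly unbounded) sequence $(y_n)$ in $\cA$ such that every norm-one $x\in\cA$ satisfies $\norm{y_n-x}\le\norm{y_n}-\gamma$ for some $n$;
\item $\cA$ has a countable $\pi$-basis;
\item $\widetilde\cA$ has a separable regular $C^*$-subalgebra;
\item there is a sequence $(y_n)$ in $\cA$ with $\norm{y_n}=2$ such that $\inf_n\norm{y_n-x}=1$ for every norm-one $x\in\cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(5)\Rightarrow(1)\Rightarrow(2)$. Let $(*)$ be the statement that some separable $C^*$-subalgebra $\cB$ detects $\cA$. Lemma \ref{ball} gives $(2)\Rightarrow(*)$, with $\cB$ generated by the $y_n$. It remains to prove $(*)\Rightarrow(5)$ and $(*)\Rightarrow(4)\Rightarrow(3)\Rightarrow(*)$.

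$(*)\Rightarrow(5)$. Let $(y_n)$ be dense in the sphere of radius $2$ of $\cB$. Let $\norm x=1$ and $0<\eps<1/2$. By Lemma \ref{top}, there is a nonzero $a_0\in\cB$ with $|xa_0|^2\ge(1-\eps)^2|a_0|^2$. Take $a,b$ from Lemma \ref{key}, and put $h=aa^*\in a_0\cB$ and $y_0=ba^*\in\cB$. Then
$$\norm h=1,\qquad1-\eps\le\norm{xh}\le1,\qquad\norm{xh-y_0}\le\eps .$$
Hence $y=2y_0/\norm{y_0}$ satisfies $\norm{y-2y_0}\le4\eps$. We now use the estimate $\norm{\one-2h}\le1$, as in \cite[Section 4]{HKL}, to obtain
$$\norm{x-y}\le\norm{x(\one-2h)}+2\norm{xh-y_0}+\norm{2y_0-y}\le1+6\eps .$$
Thus $\inf_n\norm{y_n-x}\le1$. The reverse inequality is the triangle inequality.

$(*)\Rightarrow(4)$. We show that $\cC=\cB+\mathbb C\one$ is regular. Let $x\in\widetilde\cA_{sa}$; after subtracting a scalar, we may assume that $x\in\cA$. Suppose that $z\in\widetilde\cA_{sa}$ dominates every $c\in\cC_{sa}$ with $c\le x$, but $x\not\le z$. By Lemma \ref{top}, there are $s>0$ and a nonzero $a_0\in\cB$ with $a_0^*(x-z)a_0\ge s|a_0|^2$. Fix $0<\eps<s/3$, take $a,b$ from Lemma \ref{key}, and put $h=aa^*$ and $c_0=\re(hba^*)\in\cB$. Then
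$$h(x-z)h\ge sh^2,\qquad\norm{hxh-c_0}\le\eps .$$
Since $x-hxh=(\one-h)x+hx(\one-h)$, we have
$$|\ip{(x-hxh)\xi}{\xi}|\le2\norm x\norm{(\one-h)\xi}\norm\xi\le\eps\norm\xi^2+\eps^{-1}\norm x^2\norm{(\one-h)\xi}^2 .$$
Hence $c:=c_0-2\eps\one-\eps^{-1}\norm x^2(\one-h)^2\in\cC$ satisfies $c\le x$, and therefore $c\le z$. Let $\psi$ be a state of $\widetilde\cA$ with $\psi(h)=1$. Then $\psi((\one-h)^2)=0$, and $\psi(hyh)=\psi(y)$ for all $y$. We obtain both $\psi(z)\ge\psi(c)\ge\psi(x)-3\eps$ and $\psi(x-z)\ge s$, a contradiction.

$(4)\Rightarrow(3)$. Let $\cC$ be separable and regular, let $q\ne0$ be open, and let $0<\eps<1$. Choose a positive $x\in\cA_q$ of norm one, and put $s=1-\eps^2$. Since $x\not\le s\one$, regularity gives $c\in\cC_{sa}$ with $c\le x$ and $(c-s)_+\ne0$. This last element lies in $\cA$: if $\cA$ is not unital, the character of $\widetilde\cA$ vanishing on $\cA$ is nonpositive at $c$. Let $h=(c-s)_+/\norm{(c-s)_+}$. Then $hqh\ge hxh\ge hch\ge sh^2$, so $\norm{(\one-q)h}\le\eps$.

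Fix a sequence $(h_n)$, independent of $q$ and $\eps$, that is dense in the set of positive norm-one elements of $\cC\cap\cA$. Put $p_n=\chi_{(1/2,\infty)}(h_n)$. If $\norm{h-h_n}<\eps$, then
$$\norm{(\one-q)p_n}\le2\norm{(\one-q)h_n}<4\eps .$$
So $(p_n)$ is a $\pi$-basis.

$(3)\Rightarrow(*)$. Let $(p_n)$ be a $\pi$-basis, and let $\cB$ be generated by nonzero positive elements $h_n\in\cA_{p_n}$. Given $\norm z=1$, choose $\lambda\in\{\pm1,\pm i\}$ such that $w=\re(\lambda z)$ has $\max\spec(w)\ge1/2$. The open projection $q=\chi_{(3/8,\infty)}(w)$ is nonzero, and $w\ge\frac38\one-\frac{11}8(\one-q)$. Choose $n$ with $\norm{(\one-q)p_n}^2\le1/11$. Then $p_nwp_n\ge\frac14p_n$, so \eqref{detect} holds with $\gamma=1/4$, $v=\bar\lambda\one$ and $d=h_n$.
\end{proof}

\begin{remark}
By (5), the sphere is covered by countably many balls of radius $1+\eps$ at distance $1-\eps$ from the origin. Both numbers are optimal up to $\eps$. A ball meeting the sphere is at distance less than $1$ from the origin, and by Riesz's lemma a countable cover with a common radius $r<1$ forces separability. In terms of the ball-covering index of \cite{GLM}, a $C^*$-algebra with positive index has index $1$ and the UBCP. For Banach spaces, even index $1$ does not imply the UBCP \cite{LMS}.
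\end{remark}

\begin{corollary}\label{essential}
\begin{enumerate}
\item If $\cJ$ is an essential closed ideal of $\cA$, then $\cA$ has the UBCP if and only if $\cJ$ does. In particular, multiplier algebras of separable $C^*$-algebras have the UBCP.
\item The regular $\sigma$-completion of a separable unital $C^*$-algebra has the UBCP. In particular, some $AW^*$-factor of type III has the UBCP.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $e$ be the central open projection of $\cJ$. For each open $q\ne0$, the projection $qe$ is open and nonzero. Hence a $\pi$-basis of $\cJ$ is one of $\cA$, and a $\pi$-basis $(p_n)$ of $\cA$ yields the $\pi$-basis $(p_ne)$ of $\cJ$.

(2) A unital $C^*$-algebra is regular in its regular $\sigma$-completion \cite{Wr1}, so condition (4) of Theorem \ref{main} holds. For the CAR algebra, this completion is an $AW^*$-factor of type III \cite{Wr2}.
\end{proof}

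\section{The BCP of $C^*$-algebras}

The following criterion answers the second half of Question \ref{q1}. It is a counterpart of Cheng's criterion by total sets of weak$^*$-exposed functionals (see \cite[Section 2]{LSS}), but it does not require the norm to have any smooth points.

\begin{theorem}\label{bcp}
A $C^*$-algebra $\cA$ has the BCP if and only if there are nonzero open projections $p_n$ and elements $c_n\in\cA$, $n\ge1$, such that every nonzero $x\in\cA$ satisfies
\begin{equation}\label{crit}
\re(p_nc_nxp_n)\ge p_n\qquad\text{for some }n .
\end{equation}
\end{theorem}

\begin{proof}
Let the balls $B(y_n,r_n)$ witness the BCP. For $x\ne0$, there are $n$ and $k$ such that $\norm{y_n-x/\norm x}\le\norm{y_n}-1/k$. Lemma \ref{ball} gives $v$ and $d$ depending only on $n$ and $k$. If $p$ is the range projection of $d$ and $m\ge2k/\norm x$ is an integer, then $\re(p\,mv^*x\,p)\ge p$. Only countably many pairs $(p,mv^*)$ occur.

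Conversely, it suffices to cover the set of norm-one $x$ with $\re(pcxp)\ge p$ by a single ball, for a fixed pair $(p,c)$. If this set is nonempty, then $\norm{c^*p}\ge1$. Put $\delta=1/\norm{c^*p}$, $v=\delta c^*$ and $t=\delta/4$. As $\norm{vp}=1$, there is a positive contraction $h\in\cA_p$ such that $y=vh$ satisfies $\norm y^2>1-\delta^2/4$.

Let $x$ belong to our set, let $\xi$ be a unit vector, and put $s=\norm{(\one-h)\xi}$. Then $\norm{y\xi}^2\le\norm{h\xi}^2\le1-s^2$ and
$$\re\ip{x\xi}{y\xi}=\re\ip{xh\xi}{vh\xi}+\re\ip{x(\one-h)\xi}{y\xi}\ge\delta\norm{h\xi}^2-s .$$
Since $1-2t\delta=1-\delta^2/2\ge1/2$, it follows that
\begin{align*}
\norm{(y-tx)\xi}^2&\le(1-2t\delta)(1-s^2)+2ts+t^2\\
&\le1-\frac{\delta^2}2+\Big(2ts-\frac{s^2}2\Big)+t^2\le1-\frac{\delta^2}2+3t^2=1-\frac{5\delta^2}{16}.
\end{align*}
Hence $\norm{y-tx}<\norm y$, that is, $x\in B(y/t,\norm y/t)$.
\end{proof}

Note that \eqref{crit} implies that $x$ is bounded below on the range of $p_n$. For type I algebras, the elements $c_n$ can be eliminated from the statement.

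\begin{theorem}\label{typeI}
A type I $C^*$-algebra $\cA$ has the BCP if and only if it has commutative hereditary subalgebras $\cD_n=C_0(X_n)$, $n\ge1$, such that
\begin{enumerate}
\item each $X_n$ has a countable $\pi$-basis;
\item if $x\in\cA$ and $x\cD_n=0$ for all $n$, then $x=0$.
\end{enumerate}
These conditions are sufficient for the BCP in every $C^*$-algebra.
\end{theorem}

\begin{proof}
Suppose that $\cA$ is of type I and has the BCP. Take $p_n$ from Theorem \ref{bcp}, and nonzero positive $a_n\in\cA_{p_n}$ such that $\cD_n=\overline{a_n\cA a_n}$ is commutative. Each $x\ne0$ satisfies $|xa_m|^2\ge\delta a_m^2$ for some $m$ and some $\delta>0$. This gives (2).

For (1), let $U\subset X_n$ be open and nonempty, and take $0\ne f\in C_0(U)$. Choose $m,\delta$ with $|fa_m|^2\ge\delta a_m^2$. Since $fa_m\ne0$ and $f\in\overline{\cA a_n}$, the function $g_{n,m}=a_na_m^2a_n\in\cD_n$ is nonzero. If $t\notin U$, then $\pi_t(f)=0$, so $\pi_t(a_m)=0$ and $g_{n,m}(t)=0$. Thus the nonempty sets $\{g_{n,m}>0\}$, $m\ge1$, form a $\pi$-basis of $X_n$.

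Now let $\cA$ be any $C^*$-algebra satisfying (1) and (2), and let $\cU_n$ be a countable $\pi$-basis of $X_n$. For each $n$ and $U\in\cU_n$, choose a positive $f_U\in C_0(U)$ of norm one. Let $F$ be the countable set of all these elements. If $xF=0$ and $g\in(\cD_n)_+$, then $g|x|^2g\in\cD_n$ is annihilated by every $f_U$, $U\in\cU_n$, and hence is zero. By (2), $xF=0$ therefore implies $x=0$. For all $f,g\in F$ with $f\cA g\ne0$, fix a nonzero $w_{f,g}\in f\cA g$.

Let $x\ne0$. Using the previous paragraph twice, we find $f_1,f_2\in F$ with $z:=f_1xf_2\ne0$; say $f_2\in\cD_m$. Choose $U\in\cU_m$ on which the function $|z|^2\in\cD_m$ is strictly positive. Then $zf_U\ne0$, so $w=w_{f_1,f_U}$ is defined. Take $t\in X_m$ with $|w|^2(t)>0$. Then $t\in U$, and $\pi_t(w)\xi_t$ and $\pi_t(z)\xi_t$ are nonzero vectors in the range of the rank-one operator $\pi_t(f_1)$. Hence the function $w^*z\in\cD_m$ does not vanish at $t$.

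Choose $\lambda\in\mathbb Q+i\mathbb Q$ and $V\in\cU_m$ with $\re(\lambda w^*z)\ge1$ on $V$. Put $p=\chi_V$ and $c=\lambda w^*f_1$. In the commutative algebra $\cD_m^{**}$ we have $\re(pcxp)f_2\ge p$ and $0\le f_2\le\one$. Thus $\re(pcxp)\ge p$. Only countably many pairs $(p,c)$ occur, so Theorem \ref{bcp} applies.
\end{proof}

\begin{remark}\label{vN}
The theorem of \cite{HKL} follows quickly. Let a von Neumann algebra $\cM$ have the BCP. Each $p_n$ in Theorem \ref{bcp} dominates a nonzero projection $e_n\in\cM$, and each nonzero $x\in\cM$ is bounded below on the range of some $e_n$.

Suppose that the atomless central summand $z\cM$ is nonzero, and let $\omega$ be a normal state on it. For $e_n\le z$ and $k\ge1$, choose nonzero projections $f_{n,k}\le e_n$ with $\sum_{n,k}k\,\omega(f_{n,k})\le1$. The inverses $x_N=(z+\sum_{n,k\le N}kf_{n,k})^{-1}$ in $z\cM$ decrease to some $x$. Since $\omega(x_N)\ge\omega(x_N^{-1})^{-1}\ge1/2$, we have $x\ne0$. But $\norm{xf_{n,k}}^2\le\norm{f_{n,k}xf_{n,k}}\le1/(1+k)$, so $x$ is bounded below on no $e_n$.

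Hence $\cM$ is atomic. Minimal projections chosen under the $e_n$ have supremum $\one$, so $\cM_*$ is separable. Conversely, an atomic algebra with separable predual has a separable essential ideal, and Corollary \ref{essential} gives the UBCP.
\end{remark}

\section{$C^*$-algebras separating the ball-covering properties}

Throughout this section, $X=\{0,1\}^{\mathbb N}$ and $(q_k)_{k\ge1}$ is a dense sequence in $X$. The first two examples come from a Hilbert $C(X)$-module having a countably generated submodule that is far from dense but has zero orthogonal complement. Submodules with zero complement were studied in \cite{KS,Man}. Almost disjoint families, which we use to make the module non-separable, appear in other ball-covering examples in \cite{LSS}.

Let $V_{k,j}$ be the clopen set of points whose first disagreement with $q_k$ is in the $j$-th digit. Choose an index set $I$, injections $n_\alpha$ of $\mathbb N\times\mathbb N$ into the odd positive integers, and numbers $\eps_\alpha\in(0,1]$, $\alpha\in I$, with two properties:
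\begin{itemize}
\item the ranges of $n_\alpha$ and $n_\beta$ have finite intersection for $\alpha\ne\beta$;
\item the set $\{\alpha:\eps_\alpha<\eps\}$ is uncountable for each $\eps>0$.
\end{itemize}
Let $K=\ell_2(\mathbb N)\oplus\ell_2(I)$, with orthonormal basis $\{e_n\}\cup\{\delta_\alpha\}$. For $J\subset I$, put $K_J=\ell_2(\mathbb N)\oplus\ell_2(J)$. Define functions on $X$ by
$$w_\alpha(t)=\eps_\alpha\sum_{k,j}2^{-k}\chi_{V_{k,j}}(t)\,e_{n_\alpha(k,j)},\qquad\rho_\alpha(t)=\big(1-\norm{w_\alpha(t)}^2\big)^{1/2},$$
and put $u_\alpha=w_\alpha+\rho_\alpha\delta_\alpha$. Then $\norm{w_\alpha(t)}^2\le\eps_\alpha^2/3$, $\rho_\alpha(t)^2\ge2/3$ and $\norm{u_\alpha(t)}=1$.

Let $E$ be the uniform closure of the $C(X)$-linear span of the constant functions $e_n$ and the functions $u_\alpha$. The pointwise inner product of two distinct generators is a finite linear combination of indicators of clopen sets. Thus $\ip z{z'}\in C(X)$ for $z,z'\in E$, and $E$ is a Hilbert $C(X)$-module. For each $t$, the set $\{z(t):z\in E\}$ is dense in $K$. Each $z\in E$ takes its values in $K_J$ for some countable $J$.

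\begin{lemma}\label{module}
Let $z\in E$.
\begin{enumerate}
\item $\ip z{e_{2j}}\to0$ uniformly on $X$ as $j\to\infty$.
\item Fix $\alpha$ and $k$, and put $\kappa_{\alpha,k}=\eps_\alpha2^{-k}/\rho_\alpha(q_k)$. If $t_j\in V_{k,j}$, then
$$\lim_j\ip{z(t_j)}{e_{n_\alpha(k,j)}}=\kappa_{\alpha,k}\ip{z(q_k)}{\delta_\alpha}.$$
\item If $\ip z{e_n}=0$ for all $n$, then $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By uniform approximation, it suffices to check (1) and (2) for $z=fe_n$ and $z=fu_\beta$, where $f\in C(X)$. Assertion (1) is then clear. In (2), both sides equal $\eps_\alpha2^{-k}f(q_k)$ if $z=fu_\alpha$, and both vanish in the other cases. Under the hypothesis of (3), assertion (2) gives $z(q_k)=0$ for all $k$. Since $\norm{z(\cdot)}$ is continuous, $z=0$.
\end{proof}

\begin{proposition}\label{ex1}
The algebra $\cA=\mathbb K(E)$ of compact module operators has the SBCP and fails the UBCP.
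\end{proposition}

\begin{proof}
We view $\cA$ as the closed span of the functions $\theta_{z,z'}(t)=\ip\cdot{z'(t)}z(t)$, $z,z'\in E$, in the supremum norm. For $x\in\cA$ and $z\in E$ we have $xz\in E$. Hence $\norm{x(\cdot)}$ is lower semicontinuous, and $\norm x=\sup_k\norm{x(q_k)}$.

Given a sequence $(y_n)$ in $\cA$, there is a countable $J$ such that $y_n(t)=Py_n(t)P$ for all $n$ and $t$, where $P$ is the projection onto $K_J$. For $\alpha\notin J$, the norm-one element $x=\theta_{u_\alpha,u_\alpha}$ satisfies $\norm{Px(t)P}\le\eps_\alpha^2$. Thus $\norm{y_n-x}\ge\norm{y_n}-\eps_\alpha^2$ for all $n$. As $\eps_\alpha$ can be arbitrarily small, the UBCP fails.

To prove the SBCP, let $\norm x=1$. Choose $k$ and finitely supported unit vectors $\xi_0,\eta_0\in K$ with $\re\ip{x(q_k)\xi_0}{\eta_0}>3/4$. In the expansions of $\xi_0$ and $\eta_0$, replace each $\delta_\alpha$ by $\kappa_{\alpha,k}^{-1}e_{n_\alpha(k,j)}$. The norms of the two resulting vectors are independent of $j$ for large $j$. Adding a multiple of $e_{2j}$ to the shorter one, we get $\xi_j,\eta_j\in\ell_2(\mathbb N)$ with a common norm independent of $j$.

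Pick $t_j\in V_{k,j}$. By Lemma \ref{module}, $\ip{z(t_j)}{\xi_j}\to\ip{z(q_k)}{\xi_0}$ for all $z\in E$, and likewise for $\eta_j$. Approximating $x$ by finite sums of operators $\theta_{z,z'}$, we deduce that
\begin{gather*}
\ip{x(t_j)\xi_j}{\eta_j}\to\ip{x(q_k)\xi_0}{\eta_0},\\
\norm{x(t_j)\xi_j}\to\norm{x(q_k)\xi_0}\le1,\qquad\norm{x(t_j)^*\eta_j}\to\norm{x(q_k)^*\eta_0}\le1 .
\end{gather*}
Thus, for large $j$, the inequality
\begin{equation}\label{strong}
2\re\ip{x(t)\xi}\eta>r(t)^2,\qquad r(t):=\max\{\norm{x(t)\xi},\norm{x(t)^*\eta}\},
\end{equation}
holds at $t=t_j$ for the normalizations $\xi,\eta$ of $\xi_j,\eta_j$. By continuity, we may take $\xi,\eta$ from a fixed countable dense subset of the sphere of $\ell_2(\mathbb N)$, with \eqref{strong} valid on a nonempty clopen set $V$. Note that $0<r\le1$ on $V$.

Put $y=4\chi_V\theta_{\eta,\xi}$ and fix $t\in V$. By \eqref{strong}, $\norm{4\eta-x(t)\xi}^2\le16-3r^2$. For every $\zeta\in K$, we also have $|\ip{4\eta-x(t)\xi}{x(t)\zeta}|\le5r\norm\zeta$. Hence, for a unit vector $\lambda\xi+\zeta$ with $\zeta\perp\xi$,
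\begin{align*}
16-\norm{(y(t)-x(t))(\lambda\xi+\zeta)}^2&\ge3r^2|\lambda|^2-10r|\lambda|\norm\zeta+15\norm\zeta^2\\
&\ge r^2|\lambda|^2+\tfrac52\norm\zeta^2\ge r^2 .
\end{align*}
The continuous function $r$ is bounded away from $0$ on $V$, and $\norm{y(t)-x(t)}\le1$ off $V$. Therefore $\norm{y-x}<4=\norm y$. Only countably many centers $y$ occur.
\end{proof}

The second example is a Toeplitz--Pimsner algebra \cite{Pim}. The use of isometries to isolate coefficients in such algebras is standard; see \cite{Kum}.

\begin{proposition}\label{ex2}
There is a unital simple nuclear $C^*$-algebra that has the BCP and fails the SBCP.
\end{proposition}

\begin{proof}
Let $\sigma$ be the odometer on $X$; all its forward orbits are dense. Let $\cF(K)$ be the full Fock space with vacuum $\Omega$, and let $\cH=\ell_2(X)\otimes\cF(K)$. We denote the basis vectors of $\ell_2(X)$ by $[t]$, and let $C(X)$ act on $\ell_2(X)$ by multiplication. For a bounded function $z:X\to K$, put
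$$L(z)([t]\otimes\zeta)=[\sigma t]\otimes z(t)\otimes\zeta .$$
Then $L(z')^*L(z)=\ip z{z'}$ and $fL(z)=L(z)(f\circ\sigma)=L((f\circ\sigma)z)$.

Let $\cA$ be the $C^*$-algebra generated by $L(E)$; it contains $C(X)$. For a word $\mu=(z_1,\dots,z_m)$ in $E$, write $L_\mu=L(z_1)\cdots L(z_m)$, and put $L_\emptyset=\one$. Then $\cA$ is the closed span of the monomials $L_\mu fL_\nu^*$. It is a quotient of the Toeplitz algebra of a $C^*$-correspondence over $C(X)$, so it is nuclear \cite[Theorem 7.2]{Kat}.

Compression to $\ell_2(X)\otimes\Omega$ defines a contraction $\Phi:\cA\to C(X)$, which fixes $C(X)$ and annihilates all other monomials. By Lemma \ref{module}(1), the isometries $T_j=L(e_{2j})$ satisfy
\begin{equation}\label{extract}
\norm{T_j^*aT_j-\Phi(a)\circ\sigma}\to0
\end{equation}
for monomials $a$, and hence for all $a\in\cA$.

{\it Claim.} If $0\ne x\in\cA$, then $\Phi(L_\mu^*xL_\nu)\ne0$ for some words $\mu,\nu$ in the letters $e_n$.

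The vectors $L_\nu([t]\otimes\Omega)$ span a dense subspace of $\cH$, so such words exist with letters in $E$. We replace the letters one at a time. Let $\tau$ be a word of length $m$. For each $a\in\cA$ there is $z_a\in E$ with
\begin{equation}\label{represent}
\Phi(aL(z)L_\tau)=\ip z{z_a}\circ\sigma^m\qquad(z\in E).
\end{equation}
Indeed, for a monomial $a$, the left side vanishes unless $a=fL_{\tau'}^*L(z')^*$ with $\tau'$ of length $m$. In that case it equals $g\cdot(\ip z{z'}\circ\sigma^m)$ with $g=fL_{\tau'}^*L_\tau\in C(X)$, and we take $z_a=(\bar g\circ\sigma^{-m})z'$. Taking $z=z_a$ in \eqref{represent} shows that $\norm{z_a}\le\norm a\norm{L_\tau}$, so the assertion passes from linear combinations of monomials to all of $\cA$. By Lemma \ref{module}(3), if \eqref{represent} is nonzero for some $z\in E$, then it is nonzero for some $z=e_n$. This replaces the letters of $\nu$, and taking adjoints replaces those of $\mu$. The claim is proved.

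Let $x\ne0$, take $\mu,\nu$ from the claim, and put $g=\Phi(L_\mu^*xL_\nu)\circ\sigma$. By \eqref{extract}, $g$ lies in the closed ideal generated by $x$. The intersection of this ideal with $C(X)$ is thus nonzero, and it is invariant under $f\mapsto T_1^*fT_1=f\circ\sigma$. Its zero set is a proper closed forward invariant subset of $X$, hence empty. So $\cA$ is simple.

Next, choose $\lambda\in\mathbb Q+i\mathbb Q$ and a nonempty clopen $V$ with $\re(\lambda g)\ge2$ on $V$. By \eqref{extract}, for large $j$ the partial isometries $S=L_\nu T_j\chi_V$ and $R=L_\mu T_j\chi_V$ satisfy $\re(\lambda R^*xS)\ge\chi_V=S^*S$. Hence $\re(pcxp)\ge p$ for $p=SS^*$ and $c=\lambda SR^*$. These pairs form a countable set, so Theorem \ref{bcp} gives the BCP.

Finally, in a cover witnessing the SBCP, the balls meeting the sphere have bounded centers. So let $\norm{y_n}\le M$ for all $n$. There is a countable $J\subset I$ such that every $y_n$ leaves $\cH_J=\ell_2(X)\otimes\cF(K_J)$ invariant and $\norm{y_n|_{\cH_J}}=\norm{y_n}$. Choose $\alpha\notin J$ with $24M\eps_\alpha<1$. Let $x_0=L(u_\alpha)+L(u_\alpha)^*$, so that $1\le\norm{x_0}\le2$, and put $x=x_0/\norm{x_0}$. For a unit vector $\zeta\in\cH_J$,
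$$x_0\zeta=(L(w_\alpha)+L(w_\alpha)^*)\zeta+L(\rho_\alpha\delta_\alpha)\zeta .$$
The first term lies in $\cH_J$ and has norm at most $2\eps_\alpha$. The second is orthogonal to $\cH_J$ and has squared norm at least $2/3$. Therefore
$$\norm{(y_n-x)\zeta}^2\ge\norm{y_n\zeta}^2-4M\eps_\alpha+\tfrac16 .$$
It follows that $\norm{y_n-x}>\norm{y_n}$ for all $n$, so the SBCP fails.
\end{proof}

The proof of $(3)\Rightarrow(*)$ in Theorem \ref{main} shows that, for an algebra with the UBCP, the $c_n$ in \eqref{crit} can be taken to be scalars. This suggests a weaker notion of $\pi$-basis as a candidate for characterizing the BCP. The last example rules it out.

\begin{proposition}\label{ex3}
There is a $C^*$-algebra $\cA$ with the BCP and the following property. For every sequence $(p_n)$ of nonzero open projections, some nonzero $x\in\cA_{sa}$ satisfies neither $p_nxp_n\ge\delta p_n$ nor $p_nxp_n\le-\delta p_n$, for any $n$ and any $\delta>0$.
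\end{proposition}

\begin{proof}
Equip $X$ with the fair coin measure. Let $Y=X^X$ be the compact space of families $y=(y_\alpha)_{\alpha\in X}$ of points of $X$. Given a clopen (possibly empty) set $C\subset X$, a cylinder $W\subset X$ and $k\ge1$, let $g_{C,W,k}:Y\to Y$ replace $y_\alpha$ by $q_k$ whenever $\alpha\in C$ and $y_\alpha\in W$, and leave all other coordinates unchanged. This map is continuous.

Form a countable directed graph with vertices $v=3,4,\dots$, whose edges $e$ carry labels $g_e:Y\to Y$. At each vertex $v$ there are loops $\ell_{v,j}$, $j\ge1$, labelled by the identity. For each triple $(C,W,k)$ with $W$ of length $v$, there is an edge with source $v+1$ and range $v$, labelled by $g_{C,W,k}$. Let $\Pi$ be the set of finite paths $\mu=e^1\cdots e^n$, where $s(e^i)=r(e^{i+1})$; vertices count as paths of length zero. Put $g_\mu=g_{e^1}\circ\dots\circ g_{e^n}$. On $\ell_2(\Pi\times Y)$, define
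\begin{align*}
S_e[\mu,y]&=[e\mu,y]&&\text{if }r(\mu)=s(e),\\
f^{(v)}[\mu,y]&=f(g_\mu y)[\mu,y]&&\text{if }r(\mu)=v\quad(f\in C(Y)),
\end{align*}
and let both operators vanish on the other basis vectors. The $S_e$ have orthogonal ranges, $S_e^*S_e=1^{(s(e))}$, and $f^{(r(e))}S_e=S_e(f\circ g_e)^{(s(e))}$. The $C^*$-algebra $\cA$ generated by these operators is the closed span of the monomials $S_\mu f^{(v)}S_\nu^*$, where $S_\mu=S_{e^1}\cdots S_{e^n}$ and $S_v=1^{(v)}$.

We first verify the BCP. Let $0\ne x\in\cA$. The generators preserve both $y$ and the source of a path. So there are paths $\mu,\nu$ with a common source $v$ such that $f(y)=\ip{x[\nu,y]}{[\mu,y]}$ is not identically zero. Put $T_j=S_{\ell_{v,j}}$. Checking on monomials shows that $f\in C(Y)$ and
\begin{equation}\label{extract2}
\|T_j^*S_\mu^*xS_\nu T_j-f^{(v)}\|\to0 .
\end{equation}
Fix $h\in C(Y)$, $\alpha\in X$, $k\ge1$ and $u\ge3$. As the clopen neighborhood $C$ shrinks to $\alpha$, the function
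$$\sum_{W\text{ of length }u}h\circ g_{C,W,k}-(2^u-1)h$$
converges uniformly to the function obtained from $h$ by substituting $q_k$ for $y_\alpha$. This is clear if $h$ depends on finitely many coordinates, and it follows in general by density.

By continuity, some finite number $n\ge1$ of such substitutions brings $f$ within $|\kappa|/2$ of a constant $\kappa\ne0$. Perform them with $u=v,\dots,v+n-1$, noting that $h=h\circ g_{\emptyset,W,k}$. We obtain distinct paths $\tau_1,\dots,\tau_N$ of length $n$ from $v+n$ to $v$, and $\lambda_i\in\mathbb Q+i\mathbb Q$, such that $\re\sum_i\lambda_if\circ g_{\tau_i}\ge2$ on $Y$. Put
$$R=S_\mu T_j\sum_i\bar\lambda_iS_{\tau_i},\qquad S=S_\nu T_j\sum_iS_{\tau_i}.$$
By \eqref{extract2}, $\re(R^*xS)\ge1^{(v+n)}=S^*S/N$ for large $j$. Hence $\re(pcxp)\ge p$ for the projection $p=SS^*/N$ and $c=SR^*$. Only countably many pairs occur, so Theorem \ref{bcp} applies.

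Now let $(p_n)$ be given, and choose nonzero positive $h_n\in\cA_{p_n}$. For $a\in\cA$, write $a(y)$ for its restriction to $\ell_2(\Pi\times\{y\})=\ell_2(\Pi)$. The labels act coordinatewise, so there is a countable $J\subset X$ such that every $h_n(y)$ depends only on $(y_\beta)_{\beta\in J}$. Take $\alpha\notin J$. Let $d(y)=\pm1$ according to the first digit of $y_\alpha$, and put $x=d^{(3)}$.

Suppose that $p_nxp_n\ge\delta p_n$, so that $h_nxh_n\ge\delta h_n^2$. Choose $y$ with $h_n(y)\ne0$, and a unit vector $\zeta$ in the range of $h_n(y)$. Then
$$\sum_{r(\mu)=3}|\zeta_\mu|^2\,d(g_\mu y)\ge\delta,$$
and this remains true, with the same $\zeta$, when $y_\alpha$ is changed arbitrarily. A path contains at most one edge from $u+1$ to $u$ for each $u\ge3$. Hence $g_\mu$ leaves $y_\alpha$ unchanged for all $y_\alpha$ outside a set of measure at most $\sum_{u\ge3}2^{-u}=1/4$. So the mean of $d(g_\mu y)$, as $y_\alpha$ runs over the half of $X$ on which $d=-1$, is nonpositive for every $\mu$. This contradicts $\delta>0$. Averaging over the other half excludes $p_nxp_n\le-\delta p_n$.
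\end{proof}

The algebra $\mathbb K(E)$ is Morita equivalent to $C(X)$, so it has continuous trace. The three propositions therefore give the following answer to Question \ref{q2}.

\begin{theorem}\label{examples}
For $C^*$-algebras, neither of the implications ${\rm UBCP}\Rightarrow{\rm SBCP}\Rightarrow{\rm BCP}$ can be reversed. The converse of the first fails for a continuous-trace algebra over the Cantor set, and the converse of the second fails for a unital simple nuclear algebra. Moreover, the elements $c_n$ in Theorem \ref{bcp} cannot in general be replaced by scalars.
\end{theorem}

Corollary \ref{essential} shows that the von Neumann algebra characterization of \cite{HKL} does not extend to $AW^*$-algebras. We do not know whether the equivalence of the covering properties does.

\begin{question}
Does every $AW^*$-algebra with the BCP have a countable $\pi$-basis?
\end{question}

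\end{document}
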